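\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Large prime factors in intervals of square-root length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the Riemann hypothesis, the explicit formula finds primes in intervals of
length about $\sqrt x\log x$. We show that the logarithm disappears if the
prime may carry a small cofactor: for $x\ge 10^{14}$ and $1<M\le x^{1/4}$,
there are a prime $p$ and an integer $m\le M$ with
$|mp-x|\le \sqrt x\,\log x/\log M$. Thus intervals of length
$O_\epsilon(\sqrt x)$ contain integers with a prime factor larger than
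$x^{1-\epsilon}$. For all but $O_\epsilon(1)$ values of $n$ in each dyadic
range, there is such an integer between $n^2$ and $(n+1)^2$. We also treat
arithmetic progressions.

The proofs multiply $\zeta'/\zeta$ by the square of a Dirichlet polynomial and
use positivity, following (Soundararajan, 2010). We show that no choice of
weights on the cofactor gains more than a constant times $\log M$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Basic problem}
Let $a_n\ge 0$. Chirre and Helfgott \cite{CH} found the best way to estimate
$\sum_{n\le x}a_n$ from the poles of $\sum_n a_nn^{-s}$ up to a height $T$.
There is a loss proportional to $x/T$, and there is one term for each pole.

Take $a_n=\Lambda(n)$ and assume the Riemann hypothesis (RH). Then $T$ is at
our disposal, and the difficulty lies in the sum over the zeros. Bounded term
by term, it contributes about $\sqrt x\log(x/h)$ to a smoothed count of primes
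in an interval of length $h$. This gives Cram\'er's theorem \cite{Cr}: there is
a prime within $O(\sqrt x\log x)$ of $x$. Legendre's conjecture, that there is
a prime between any two consecutive squares, asks for intervals of length
$2\sqrt x$.

Better smoothings improve the constant in Cram\'er's theorem, but the logarithm
comes from the density of the zeros. We will keep the simplest smoothing and
change the sequence. How far must we move from the primes in order to be rid of
the logarithm?

\subsection{Results}
For $\delta>0$, put
\[
w(u)=\max\Big(0,1-\frac{|u|}{\delta}\Big),\qquad
\kappa=\int_{\mathbb R}w(u)e^{u/2}\,du
=\delta\Big(\frac{\sinh(\delta/4)}{\delta/4}\Big)^2 .
\]
If $\delta\le\frac1{10}$, then $\delta\le\kappa\le1.001\,\delta$. We write
$O^*(R)$ for a quantity whose absolute value does not exceed $R$.

\begin{theorem}\label{thm:main}
Assume RH. Let $y$ be a positive integer, let $\cB$, $\cC$ be non-empty subsets
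of $\{1,\dots,y\}$, and let
\[
a_n=(\Lambda*\one_\cB*\one_\cC)(n),\qquad
J=\sum_{m\in\cB}\frac1m\cdot\sum_{m\in\cC}\frac1m .
\]
Then, for $0<\delta\le\frac1{10y}$ and $x\ge2y^2$,
\begin{equation}\label{eq:main}
S(x):=\sum_n\frac{a_n}{\sqrt n}\,w\Big(\log\frac nx\Big)
=\kappa J\sqrt x+O^*\Big(\sqrt J\,\log\frac1\delta\Big).
\end{equation}
If $\cB=\cC=\{1,\dots,y\}$, then $\log\frac1\delta$ may be replaced by
$\log\frac1\delta-\sqrt J$.
\end{theorem}

The main term is proportional to $J$, the error term only to $\sqrt J$. Since
$J$ can be as large as $\log^2y$, the interval can be shortened by a factor of
$\log y$.

\begin{corollary}\label{cor:main}
Assume RH. Let $x\ge10^{14}$ and $1<M\le x^{1/4}$. There are a prime $p$ and a
positive integer $m\le M$ such that
\[
|mp-x|\le\frac{\log x}{\log M}\,\sqrt x .
\]
In particular, for $0<\epsilon\le\frac14$, some integer $n$ with
$|n-x|\le\sqrt x/\epsilon$ has a prime factor $p\ge n/x^{\epsilon}$.
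\end{corollary}

For $M<2$ this is Cram\'er's theorem. A bounded cofactor makes the constant in
that theorem as small as we like, and a cofactor of size $x^\epsilon$ removes
the logarithm. A single extra prime factor already changes the order of
magnitude.

\begin{corollary}\label{cor:Ek}
Assume RH, and fix $k\ge2$. For $x$ large there is a product $n$ of exactly $k$
distinct primes with
\[
|n-x|\ll_k\frac{\sqrt x\,\log x}{(\log\log x)^{(k-1)/2}} .
\]
\end{corollary}

We can reach Legendre's intervals themselves, with very few exceptions.

\begin{theorem}\label{thm:squares}
Assume RH. Let $\eta>0$ and $2\le M\le\sqrt N$. The number of integers
$n\in[N,2N]$ such that $(n^2,(n+1)^2)$ contains no integer $mp$ with $p$ prime
and $m\le M$ is
\[
\ll_\eta\Big(\frac{\log N}{\log M}\Big)^{2+\eta}.
\]
In particular, for all but $O_\epsilon(1)$ integers $n\in[N,2N]$, some integer
between $n^2$ and $(n+1)^2$ has a prime factor larger than $n^{2-\epsilon}$.
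\end{theorem}

The logarithms can be removed in progressions as well. Here GRH is the Riemann
hypothesis for Dirichlet $L$-functions.

\begin{theorem}\label{thm:ap}
Assume GRH. Let $2\le M\le q^{1/4}$ and $(a,q)=1$. There are a prime $p$ and a
positive integer $m\le M$ with
\[
mp\equiv a \pmod q,\qquad mp\ll\Big(\frac{q\log q}{\log M}\Big)^2 .
\]
For $M=q^\epsilon$, the bound is $\ll q^2/\epsilon^2$.
\end{theorem}

The factor $\log M$ is optimal, up to a constant, for arguments that weight the
cofactor and then take absolute values over the zeros
(Proposition \ref{prop:opt}). We fall short of improving Cram\'er's bound for
the primes themselves, and we cannot remove the exceptions in
Theorem \ref{thm:squares}; see \S\ref{subs:open}.

A proof of RH and GRH was announced by Alp\"oge, with Claude, in November 2026;
see the account in \cite{Ba}. We have not checked it, and so we keep both as
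hypotheses. Granting it, all the results above are unconditional.

\subsection{Context and methods}

\subsubsection{Existing results}
What is known about the largest prime factor of the integers in $[x,x+h]$
depends strongly on $h$.
\begin{enumerate}
\item[(i)] For $h=\sqrt x$, Chebyshev's method, sieves and exponential sums give
exponents a little above $0.74$; Baker and Harman \cite{BH} have $0.7428$.
\item[(ii)] For $h$ slightly larger, Dirichlet polynomials give exponents much
closer to $1$. Merikoski \cite{Me} obtained $18/19$ for
$h=\sqrt x(\log x)^{1.39}$, and noted that $h=C\sqrt x$ was beyond his method.
\item[(iii)] For $h\ge\frac{22}{25}\sqrt x\log x$, RH gives a prime \cite{CMS}.
\end{enumerate}
We know of no published result giving the exponent $1-\epsilon$ for
$h=o(\sqrt x\log x)$, even on RH.

Theorem \ref{thm:squares} should be compared with Selberg's variance bound
\cite{Se}, which on RH leaves $O(\log^2N)$ possible exceptions to Legendre's
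conjecture in $[N,2N]$. Theorem \ref{thm:ap} should be compared with the bound
$(\phi(q)\log q)^2$, on GRH, for the least prime in a progression \cite{LLS}.

\subsubsection{Strategy}
Write $B(s)=\sum_{m\in\cB}m^{-s}$ and $C(s)=\sum_{m\in\cC}m^{-s}$. In the
explicit formula for $a_n$, the pole at $1$ has weight $B(1)C(1)$, and a zero
$\rho$ has weight $B(\rho)C(\rho)$. We apply Cauchy--Schwarz and bound
$\sum_\rho|B(\rho)|^2$ by a second explicit formula, in which the primes have
a favourable sign. The mean of $|B(\rho)|^2$ turns out to be at most about
$B(1)$.

This device is due to Soundararajan \cite{So}, and his paper is the closest
earlier work. He used polynomials of length close to $\sqrt x$, supported on
smooth numbers, to show on RH that $[x,x+C(\epsilon)\sqrt x]$ contains an
$x^\epsilon$-smooth number. Matom\"aki and Radziwi\l\l\ \cite{MR} later proved
that unconditionally. We turn the device around: the polynomials are short,
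and the prime takes up nearly all of the integer. Theorem \ref{thm:squares}
needs one more step, because intervals whose centres have a ratio close to a
simple fraction are correlated once cofactors are allowed.

\subsection{Structure of the paper}
We reduce $S(x)$ to a sum over zeros in \S\ref{sec:explicit}. The optimality
statement is in \S\ref{sec:opt}, and is not used later. We bound the quadratic
form in \S\ref{sec:form}, and prove Theorem \ref{thm:main} and its corollaries
in \S\ref{sec:proof}. Squares and progressions are treated in
\S\ref{sec:squares} and \S\ref{sec:ap}.

\subsection{Notation}
We write $\widehat g(t)=\int_{\mathbb R}g(u)e^{itu}\,du$. The letter $p$ denotes
a prime and $\gamma_0$ is Euler's constant. Non-trivial zeros are written
$\rho=\frac12+i\gamma$, and are counted with multiplicity. Unless a range is
given, sums over $\gamma$ include both signs. We put
\[
K(t)=\widehat w(t)=\delta\Big(\frac{\sin(\delta t/2)}{\delta t/2}\Big)^2,
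\qquad H=H_y=\sum_{m\le y}\frac1m .
\]
Thus $K\ge0$ on $\mathbb R$, and $K(\pm i/2)=\kappa$. RH is assumed throughout.

\section{From a short sum to a sum over zeros}\label{sec:explicit}

\subsection{The explicit formula with a triangular weight}
Let $g$ be continuous, piecewise $C^1$ and compactly supported. Weil's explicit
formula (\cite{Bo}, \cite[Thm.~12.13]{MV}) states that
\begin{equation}\label{eq:weil}
\begin{aligned}
\sum_\gamma\widehat g(\gamma)={}&\widehat g(i/2)+\widehat g(-i/2)
-\sum_n\frac{\Lambda(n)}{\sqrt n}\big(g(\log n)+g(-\log n)\big)\\
&-(\log4\pi+\gamma_0)\,g(0)
-\int_0^\infty\frac{(g(u)+g(-u))e^{u/2}-2g(0)}{2\sinh u}\,du .
\end{aligned}
\end{equation}
Define
\[
W(v)=\sum_\gamma K(\gamma)e^{i\gamma v},\qquad
P(v)=\sum_n\frac{\Lambda(n)}{\sqrt n}\,w(\log n-v).
\]
The function $W$ is real and even, and $P\ge0$.

\begin{lemma}\label{lem:W}
Let $0<\delta\le\frac1{10}$.
\begin{enumerate}
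\item[(a)] For $v\ge\delta$ we have $W(v)=\kappa e^{v/2}-P(v)-E(v)$ with
$E(v)\ge0$. If $v\ge\log2$, then $E(v)\le\frac\kappa2e^{-v/2}$.
\item[(b)] $W(0)\le\log\frac1\delta+2\kappa-1.414$.
\item[(c)] For all real $v$,
$W(v)\le\kappa e^{|v|/2}+\one_{|v|<\delta}\log\frac1\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply \eqref{eq:weil} to $g(u)=w(u-v)$, which vanishes for $u\le0$. The
first two terms on the right add up to $\kappa(e^{v/2}+e^{-v/2})$. Now
\[
\frac{e^{u/2}}{2\sinh u}=e^{-u/2}+\frac{e^{-u/2}}{e^{2u}-1},\qquad
\int w(u-v)e^{-u/2}\,du=\kappa e^{-v/2}.
\]
Hence the formula holds with
$E(v)=\int_0^\infty w(u-v)\,e^{-u/2}(e^{2u}-1)^{-1}\,du$. If $v\ge\log2$, then
$e^{2u}-1\ge4e^{-1/5}-1>2$ on the support of the integrand.

(b) Apply \eqref{eq:weil} to $g=w$. The sum over $n$ vanishes, since
$\delta<\log2$, and so
\[
W(0)=2\kappa-\log4\pi-\gamma_0+\int_0^\infty\frac{1-w(u)e^{u/2}}{\sinh u}\,du .
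\]
On $[0,\delta]$ the numerator is at most $u/\delta$, so that range contributes
at most $1$. The rest contributes
$\log\coth\frac\delta2\le\log\frac2\delta+\frac{\delta^2}{12}$. Finally,
$1-\gamma_0-\log2\pi+\frac1{1200}<-1.414$.

(c) For $|v|\ge\delta$, use (a). For $|v|<\delta$, note that
$W(v)\le W(0)$, because $K\ge0$ and the $\gamma$ are real, and use (b).
\end{proof}

\subsection{Inserting the cofactor}

\begin{lemma}\label{lem:identity}
Under the conditions of Theorem \ref{thm:main},
\[
\sum_\gamma K(\gamma)B(\rho)C(\rho)\,x^{i\gamma}
=\kappa J\sqrt x-S(x)+O^*\Big(\frac{\kappa\,|\cB|\,|\cC|}{2\sqrt x}\Big).
\]
\end{lemma}

\begin{proof}
The left side equals
$\sum_{m_1\in\cB}\sum_{m_2\in\cC}(m_1m_2)^{-1/2}\,W\big(\log\frac{x}{m_1m_2}\big)$.
Since $x\ge2y^2$, every argument of $W$ is at least $\log2$. Apply
Lemma \ref{lem:W}(a) to each term.
\end{proof}

\section{The limits of weighting the cofactor}\label{sec:opt}

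Suppose we multiply $-\zeta'/\zeta$ by an arbitrary Dirichlet polynomial
$A(s)=\sum_m\alpha_mm^{-s}$. If a positive sum is to produce a cofactor
$m\le M$, we need $\alpha_m\le0$ for $m>M$. The main term is multiplied by
$A(1)$. The term-by-term bound on the zeros is multiplied by the mean of
$|A(\rho)|$. The gain is the ratio of the two.

\begin{proposition}\label{prop:opt}
Let $M\ge2$. Let $A(s)=\sum_m\alpha_mm^{-s}$ be a Dirichlet polynomial with real
coefficients, such that $\alpha_m\le0$ whenever $m$ has a prime factor larger
than $M$. Let $N(T)$ be the number of zeros with $0<\gamma\le T$. Then
\[
A(1)\le\prod_{p\le M}\Big(1-\frac1p\Big)^{-1}\cdot
\lim_{T\to\infty}\frac1{N(T)}\sum_{0<\gamma\le T}|A(\rho)| ,
\]
and the product cannot be replaced by a smaller number.
\end{proposition}

The product is asymptotic to $e^{\gamma_0}\log M$, and the choice we make in
Corollary \ref{cor:main} gains at least $\frac12\log M$. The inequality is the
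bound on point evaluations in the Hardy space $H^1$ of a polydisc
(see \cite{CG}); we include the short proof.

\begin{proof}
By Landau's formula \cite{La}, $\sum_{0<\gamma\le T}r^{i\gamma}=O_r(T)=o(N(T))$
for every fixed positive $r\ne1$. By Weyl's criterion, the points
$(p^{-i\gamma})_{p\le Y}$ are equidistributed on the torus, for every fixed $Y$.
Take $Y$ large. The limit in the statement is then $\int|f|$, where the
integral is with respect to Haar probability measure and
\[
f(z)=\sum_m\frac{\alpha_m}{\sqrt m}\prod_{p^k\|m}z_p^k .
\]
Let
\begin{equation}\label{eq:G}
G(z)=\prod_{p\le M}\frac{1-p^{-1/2}z_p}{1-p^{-1/2}\overline{z_p}} ,
\end{equation}
so that $|G|=1$. For $k\ge0$ and $0<r<1$, the mean of
$z^k(1-rz)/(1-r\overline z)$ over the unit circle is $r^k(1-r^2)$. Therefore
\[
\int|f|\ \ge\ \int fG=\prod_{p\le M}\Big(1-\frac1p\Big)
\sum_{m:\ p\mid m\Rightarrow p\le M}\frac{\alpha_m}m
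\ \ge\ \prod_{p\le M}\Big(1-\frac1p\Big)\,A(1).
\]
For the last claim, let $A=B^2$, where $\cB$ is the set of $m\le y$ with no
prime factor above $M$. Then $A(1)=B(1)^2$ and $\int|f|=B(1)$, while $B(1)$
tends to the product as $y\to\infty$.
\end{proof}

\section{A quadratic form on the zeros}\label{sec:form}

Let $Q(\cB)=\sum_\gamma K(\gamma)\,|B(\rho)|^2$.

\begin{proposition}\label{prop:Q}
Let $\cB\subset\{1,\dots,y\}$ and $0<\delta\le\frac1{10y}$. Then
\[
Q(\cB)\le B(1)\Big(\log\frac1\delta-1.21\Big).
\]
If $\cB=\{1,\dots,y\}$, then
$Q(\cB)\le H\big(\log\frac1\delta-H-\frac1{20}\big)$.
\end{proposition}

\begin{proof}
Expanding the square,
\[
Q(\cB)=W(0)B(1)+2\sum_{\substack{m,m'\in\cB\\ m'<m}}
\frac{W(\log(m/m'))}{\sqrt{mm'}} .
\]
Here $\log\frac m{m'}>\frac1y>\delta$, so Lemma \ref{lem:W}(a) applies. If
$m'\mid m$, then $P(\log\frac m{m'})\ge\Lambda(m/m')\sqrt{m'/m}$. Hence
\[
\frac{W(\log(m/m'))}{\sqrt{mm'}}\le\frac\kappa{m'}
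-\one_{m'\mid m}\,\frac{\Lambda(m/m')}m .
\]
For each $m'$ there are at most $y-1$ values of $m$. By Lemma \ref{lem:W}(b)
and $2\kappa y\le0.201$,
\begin{equation}\label{eq:Q}
Q(\cB)\le B(1)\Big(\log\frac1\delta-1.21\Big)
-2\sum_{\substack{m,m'\in\cB\\ m'\mid m}}\frac{\Lambda(m/m')}m .
\end{equation}
This gives the first bound.

If $\cB=\{1,\dots,y\}$, the last sum is $\sum_{m\le y}\frac{\log m}m$. We have
$\log m\ge H_m-\gamma_0-\frac1{2m}$ and
$2\sum_{m\le y}\frac{H_m}m=H^2+\sum_{m\le y}\frac1{m^2}$. Therefore
\[
2\sum_{m\le y}\frac{\log m}m\ge H^2-2\gamma_0H .
\]
Since $1.21-2\gamma_0>\frac1{20}$, the second bound follows from \eqref{eq:Q}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:identity} and Cauchy--Schwarz,
\[
|S(x)-\kappa J\sqrt x|\le\sqrt{Q(\cB)Q(\cC)}
+\frac{\kappa\,|\cB|\,|\cC|}{2\sqrt x}.
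\]
Since $|\cB|\le y$ and $|\cB|\le yB(1)$, we have $|\cB|\le y\sqrt{B(1)}$, and
likewise for $\cC$. By $x\ge2y^2$ and $\kappa y\le0.1001$, the last term is at
most $\frac1{20}\sqrt J$. Both statements now follow from
Proposition \ref{prop:Q}.
\end{proof}

To find primes, we must discard the higher prime powers counted by $\Lambda$.

\begin{lemma}\label{lem:powers}
Let $x\ge10^{14}$ and $0<\delta\le(\log x)/\sqrt x$. For every $m\ge1$,
\[
\sum_{k\ge2}\sum_p\frac{\log p}{\sqrt{mp^k}}\;w\Big(\log\frac{mp^k}x\Big)
\le\frac{3\log^2x}{\sqrt x}.
\]
\end{lemma}

\begin{proof}
Only $k\le\frac32\log x$ can occur. For each such $k$, the prime $p$ lies in an
interval of length at most $2\sqrt x\sinh\frac\delta k\le\frac{2.01}k\log x$.
So there are at most $\frac{3.51}k\log x$ values of $p$. Each contributes at
most $\frac{1.01\log x}{k\sqrt x}$. Now use $\sum_{k\ge2}k^{-2}<0.65$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
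Let $y=\lfloor\sqrt M\rfloor$ and $\cB=\cC=\{1,\dots,y\}$, so that $J=H^2$. Let
\[
\delta=\frac{\log x}{2H\sqrt x}.
\]
As $y\le x^{1/8}$, the conditions of Theorem \ref{thm:main} hold. Since
$2H\le2+\frac14\log x\le\log x$, we have $\log\frac1\delta\le\frac12\log x$.
Hence
\[
S(x)\ge\delta H^2\sqrt x-H\Big(\frac{\log x}2-H\Big)=H^2\ge1 .
\]
By Lemma \ref{lem:powers}, higher prime powers contribute at most
$3y^2x^{-1/2}\log^2x\le3x^{-1/4}\log^2x$, which is less than $1$ for
$x\ge10^{14}$. So there are $m_1,m_2\le y$ and a prime $p$ with
$|\log(m_1m_2p/x)|<\delta$.

Put $m=m_1m_2\le M$. Then
\[
|mp-x|\le x\delta(1+\delta)=\frac{1+\delta}{2H}\,\sqrt x\log x .
\]
The sequence $H_y-\log(y+1)$ increases, starting from $1-\log2>0.3$. Thus
$2H\ge\log M+0.6\ge(1+\delta)\log M$, and the bound follows. For the last
sentence of the corollary, take $M=x^\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Ek}]
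Let $y=\lfloor x^{1/4}\rfloor$. Let $\cB$ be the set of square-free $m\le y$
with exactly $k-1$ prime factors, and let $\cC=\{1\}$. By Mertens' theorem,
$J\asymp_k(\log\log x)^{k-1}$. Take $\delta=(\log x)/\sqrt{Jx}$. For $x$ large,
$\log\frac1\delta\le\frac12\log x$, and \eqref{eq:main} gives
$S(x)\ge\frac12\sqrt J\log x$. Higher prime powers contribute $o(1)$, by
Lemma \ref{lem:powers}. So some $mp$ with $m\in\cB$ lies within $2\delta x$ of
$x$. Since $p>y$, it has exactly $k$ distinct prime factors and is square-free.
\end{proof}

\section{The case of consecutive squares}\label{sec:squares}

\subsection{Ratios close to simple fractions}
We need a bound of the type of G\'al's theorem on GCD sums, for real numbers at
a finite resolution. H\"older's inequality is used as in Lewko and
Radziwi\l\l\ \cite{LR}.

\begin{lemma}\label{lem:gcd}
Let $r\ge2$ be an integer and $0<\delta\le\frac1{10}$. Let $x_1,\dots,x_R>0$
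satisfy $2\delta\le|\log(x_j/x_k)|\le\log4$ for $j\ne k$. Assume that
$\max(y^2,(2R)^r)\le\frac1{2\delta}$. Let $\nu(a,b)$ be the number of pairs
$(j,k)$ with $\big|\log\frac{bx_j}{ax_k}\big|<\delta$. Then
\[
\sum_{\substack{a,b\le y\\ (a,b)=1}}\frac{\nu(a,b)}{\sqrt{ab}}\ll_rR^{1+2/r}.
\]
\end{lemma}

\begin{proof}
If $\nu(a,b)\ne0$, then $\frac15<\frac ab<5$, and so $\sqrt{ab}\gg\max(a,b)$.
Two distinct fractions with numerators and denominators at most $y$ have
logarithms more than $y^{-2}\ge2\delta$ apart. Hence each pair $(j,k)$ is
counted for at most one coprime pair $(a,b)$, and the terms with
$\max(a,b)>R$ contribute $O(R^2/R)=O(R)$.

Let $\mu$ be the probability measure on $\mathbb R$ with
$\int e^{itv}\,d\mu(t)=\max(0,1-\frac{|v|}{2\delta})$; its density is a Fej\'er
kernel. For $1\le V\le2R$, put
\[
D(t)=\sum_{j\le R}x_j^{it},\qquad Z(t)=\sum_{a\le V}a^{it}.
\]
Then $\sum_{a,b\le V}\nu(a,b)\le2\int|D|^2|Z|^2\,d\mu$.

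By the spacing of the $x_j$, we have $\int|D|^2\,d\mu=R$. Distinct integers up
to $V^r$ have logarithms more than $2\delta$ apart, and so
\[
\int|Z|^{2r}\,d\mu\le\sum_{n\le V^r}d_r(n)^2\ll_rV^r(\log2V)^{r^2},
\]
where $d_r$ is the $r$-fold divisor function. By H\"older's inequality and
$|D|\le R$,
\[
\int|D|^2|Z|^2\,d\mu\le\Big(\int|D|^2\,d\mu\Big)^{1-\frac1r}
\Big(R^2\int|Z|^{2r}\,d\mu\Big)^{\frac1r}
\ll_rR^{1+\frac1r}\,V(\log2V)^r .
\]
Thus the terms with $V/2<\max(a,b)\le V$ contribute
$\ll_rR^{1+1/r}(\log2V)^r$. Sum over $V=1,2,4,\dots$ up to $2R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:squares}}
We may assume that $\eta\le\frac12$, and that $N$ is large in terms of $\eta$.
Choose $r>2$ with $2/(1-2/r)\le2+\eta$. Let $R_0\ge1$ be the number of
exceptions. Let $R=\min(R_0,\lfloor\log^3N\rfloor)$, and pick distinct
exceptions $n_1,\dots,n_R$. Put
\[
x_j=n_j(n_j+1),\qquad \delta=\frac1{4N},\qquad y=\lfloor\sqrt M\rfloor,\qquad
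\cB=\cC=\{1,\dots,y\}.
\]
For $n\in[N,2N]$ we have $\log\frac{n+1}n>\delta$ and
$\log\frac{n+2}n>2\delta$. So $(x_je^{-\delta},x_je^{\delta})$ lies between
$n_j^2$ and $(n_j+1)^2$, and the conditions of Lemma \ref{lem:gcd} hold.

Since $n_j$ is an exception, only higher prime powers contribute to $S(x_j)$.
By Lemma \ref{lem:powers} and $y^2\le\sqrt N$, we get $S(x_j)=o(1)$. As
$\kappa\sqrt{x_j}\ge\frac14$, Lemma \ref{lem:identity} gives
\[
\sum_\gamma K(\gamma)B(\rho)^2x_j^{i\gamma}\ge\frac{H^2}4-o(1)\ge\frac{H^2}5 .
\]
Sum over $j$ and apply Cauchy--Schwarz. With $D(t)=\sum_jx_j^{it}$,
\begin{equation}\label{eq:CS}
\frac{R^2H^4}{25}\le Q(\cB)\cdot Q^*,\qquad
Q^*=\sum_\gamma K(\gamma)\,|B(\rho)|^2\,|D(\gamma)|^2 .
\end{equation}
By Proposition \ref{prop:Q}, $Q(\cB)\le H\log4N$.

Expanding the squares,
\[
Q^*=\sum_{j,k\le R}\ \sum_{m,m'\le y}\frac1{\sqrt{mm'}}\,
W\Big(\log\frac{m'x_j}{mx_k}\Big).
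\]
Apply Lemma \ref{lem:W}(c). The term $\kappa e^{|v|/2}$ contributes
$O(\delta R^2yH)=O(H)$. In the other term, write $m=ga$, $m'=gb$ with
$(a,b)=1$; the sum of $1/g$ is at most $H$. By Lemma \ref{lem:gcd},
\[
Q^*\ll H+H\log N\sum_{\substack{a,b\le y\\ (a,b)=1}}\frac{\nu(a,b)}{\sqrt{ab}}
\ll_rH\,R^{1+2/r}\log N .
\]
Now \eqref{eq:CS} gives $R^{1-2/r}\ll_r(\log N)^2/H^2$. Since
$H\ge\frac12\log M$,
\[
R\ll_\eta\Big(\frac{\log N}{\log M}\Big)^{2+\eta}.
\]
In particular $R<\lfloor\log^3N\rfloor$, and so $R=R_0$. For the last sentence
of the theorem, take $M=N^{\min(\epsilon,1/2)}$. \qed

\section{The case of arithmetic progressions}\label{sec:ap}

\subsection{The explicit formula}
Assume GRH, and take $\delta=\frac12$ in the definitions of $w$, $K$ and
$\kappa$. Let $\chi$ be a character modulo $q$, induced by a primitive
character $\chi^*$ modulo $q^*$. Write $\chi(-1)=(-1)^{\mathfrak a}$ with
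$\mathfrak a\in\{0,1\}$, and let $\rho_\chi=\frac12+i\gamma_\chi$ run over the
non-trivial zeros of $L(s,\chi^*)$. For $g$ as in \eqref{eq:weil}, the explicit
formula (\cite[Thm.~5.12]{IK}, \cite[Thm.~12.13]{MV}) can be written as
\begin{equation}\label{eq:weilchi}
\begin{aligned}
\sum_{\gamma_\chi}\widehat g(\gamma_\chi)={}&
\one_{\chi=\chi_0}\big(\widehat g(i/2)+\widehat g(-i/2)\big)
+\frac1{2\pi}\int_{\mathbb R}\widehat g(t)\,\Omega_\chi(t)\,dt\\
&-\sum_n\frac{\Lambda(n)}{\sqrt n}
\big(\chi(n)g(\log n)+\overline\chi(n)g(-\log n)\big).
\end{aligned}
\end{equation}
Here we have moved the primes dividing $q$ into the integral, so that
\[
\Omega_\chi(t)=\log\frac{q^*}\pi
+\Re\frac{\Gamma'}\Gamma\Big(\frac14+\frac{\mathfrak a}2+\frac{it}2\Big)
-2\Re\sum_{p\mid q}\sum_{k\ge1}\frac{\chi^*(p^k)\log p}{p^{k(1/2+it)}}
\ll\log\big(q(2+|t|)\big).
\]

If $g(u)=w(u-v)$ with $v\ge1$, the term involving $\Omega_\chi$ equals
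\[
-\int_0^\infty g(u)\,\frac{e^{-(1/2+\mathfrak a)u}}{1-e^{-2u}}\,du
-\sum_{p\mid q}\sum_{k\ge1}\frac{\chi^*(p^k)\log p}{p^{k/2}}\,g(k\log p).
\]
For each $p$, at most two values of $k$ contribute. Hence, for $v\ge1$,
\begin{equation}\label{eq:Wchi}
\sum_{\gamma_\chi}K(\gamma_\chi)e^{i\gamma_\chi v}
=\one_{\chi=\chi_0}\,\kappa e^{v/2}
-\sum_n\frac{\Lambda(n)\chi(n)}{\sqrt n}\,w(\log n-v)+O(e^{-v/2}\log q).
\end{equation}

\subsection{The quadratic form}
Let $B(s,\chi)=\sum_{m\le y}\chi(m)m^{-s}$ and $H'=B(1,\chi_0)$. Then
$H'\ge1$. Also $H'\ge\frac{\phi(q)}qH$, since
$H\le H'\prod_{p\mid q}(1-1/p)^{-1}$.

\begin{lemma}\label{lem:Qchi}
For $q\ge2$ and $y\le\sqrt q$,
\[
\sum_{\chi\bmod q}\ \sum_{\gamma_\chi}K(\gamma_\chi)\,|B(\rho_\chi,\chi)|^2
\ll H'\phi(q)\log q .
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:weilchi} to
\[
g(u)=\sum_{m,m'\le y}\frac{\chi(m)\overline\chi(m')}{\sqrt{mm'}}\,
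w\Big(u+\log\frac m{m'}\Big),
\]
for which $\widehat g(t)=K(t)|B(\frac12+it,\chi)|^2$ on $\mathbb R$, and sum
over $\chi$. By orthogonality, the sum over $n$ becomes non-negative, so we may
drop it. The terms at $\pm i/2$ add up to
$2\kappa B(0,\chi_0)B(1,\chi_0)\le2\kappa yH'$. Since $y<q$, we have
$\sum_\chi|B(\frac12+it,\chi)|^2=\phi(q)H'$ for all real $t$. So the integrals
contribute
\[
\ll\phi(q)H'\int_{\mathbb R}K(t)\log\big(q(2+|t|)\big)\,dt
\ll H'\phi(q)\log q .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:ap}}
Let $y=\lfloor\sqrt M\rfloor$ and $x=(C_0\,q\log q/\log M)^2$, where $C_0$ is a
large absolute constant. By Dirichlet's theorem, we may assume that $q$ is
large. Let $a_n=\sum_{m_1,m_2\le y,\ m_1m_2\mid n}\Lambda(n/m_1m_2)$, and let
\[
S_a=\sum_{n\equiv a\bmod q}\frac{a_n}{\sqrt n}\,w\Big(\log\frac nx\Big).
\]
Take $v=\log\frac x{m_1m_2}$ in \eqref{eq:Wchi}, multiply by
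$\overline\chi(a)\chi(m_1m_2)(m_1m_2)^{-1/2}$, and sum over $m_1,m_2\le y$ and
over $\chi$. We obtain
\[
\sum_\chi\overline\chi(a)\sum_{\gamma_\chi}K(\gamma_\chi)
B(\rho_\chi,\chi)^2x^{i\gamma_\chi}
=\kappa H'^2\sqrt x-\phi(q)S_a+O\Big(\frac{\phi(q)\,y^2\log q}{\sqrt x}\Big).
\]
The error term is $O(q^{1/4}\log q)$. By Lemma \ref{lem:Qchi}, the left side is
$O(H'\phi(q)\log q)$. Since $H'\ge\frac{\phi(q)}{2q}\log M$,
\[
\kappa H'^2\sqrt x\ge\frac{\kappa C_0}2\,H'\phi(q)\log q .
\]
Hence $S_a\ge\log q$, once $C_0$ is large enough.

It remains to discard higher prime powers. Note that $x=q^{2+o(1)}$, and fix
$m_1,m_2$. The congruence $m_1m_2p^2\equiv a\pmod q$ confines $p$ to
$q^{o(1)}$ classes modulo $q$, so it has $q^{o(1)}$ solutions with
$p\le\sqrt{2x}$. There are $q^{2/3+o(1)}$ powers $p^k\le2x$ with $k\ge3$. So
higher prime powers contribute at most
$y^2q^{2/3+o(1)}/\sqrt x\le q^{-1/12+o(1)}$ to $S_a$. Therefore there are
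$m_1,m_2\le y$ and a prime $p$ with $m_1m_2p\equiv a\pmod q$ and
$m_1m_2p\le2x$. \qed

\section{Final remarks}

\subsection{Prior work on large prime factors}
Table \ref{tab:prior} lists lengths $h$ and exponents $\theta$ such that, for
$x$ large, $[x,x+h]$ contains an integer with a prime factor at least
$x^\theta$.

\begin{table}[ht]
\centering
\caption{Large prime factors in $[x,x+h]$}\label{tab:prior}
\begin{tabular}{@{}llll@{}}
\toprule
$h$ & $\theta$ & hypothesis & reference\\
\midrule
$x^{1/2+\epsilon}$ & $35/36-\epsilon$ & none & \cite{Li}\\
$\sqrt x(\log x)^{1.39}$ & $18/19$ & none & \cite{Me}\\
$\frac{22}{25}\sqrt x\log x$ & $1$ & RH & \cite{CMS}\\
$(3/\epsilon)\sqrt x$ & $1-\epsilon$ & RH & Corollary \ref{cor:main} ($\epsilon\le\frac14$)\\
$\sqrt x$ & $0.7428$ & none & \cite{BH}\\
\bottomrule
\end{tabular}
\end{table}

We have not optimized the weight $w$. The triangle is convenient because it and
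its Fourier transform are both non-negative. The extremal functions of
\cite{CMS} should give somewhat smaller constants.

\subsection{What remains open}\label{subs:open}
To remove the exceptions in Theorem \ref{thm:squares}, one would have to gain a
further factor of about $1/\epsilon$. Proposition \ref{prop:opt} indicates that
better weights on the cofactor will not supply it. Its proof also points to the
configuration that would have to be excluded: a correlation, over the zeros of
height about $\sqrt x$, between $x^{i\gamma}$ and the unimodular function
\eqref{eq:G} evaluated at $z_p=p^{-i\gamma}$. Ruling this out requires
cancellation in the sum over the zeros. The same is needed to improve the order
of Cram\'er's bound, and nothing here provides it.

\begin{thebibliography}{CMS}

\bibitem[BH]{BH} R.~C. Baker and G.~Harman, \emph{Numbers with a large prime
factor II}, in: Analytic Number Theory: Essays in Honour of Klaus Roth,
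Cambridge Univ. Press, 2009, 1--14.

\bibitem[Ba]{Ba} W.~D. Banks, \emph{The Alp\"oge--Claude proof of the Riemann
hypothesis}, arXiv:2612.09198.

\bibitem[Bo]{Bo} E.~Bombieri, \emph{The Riemann hypothesis}, in: The Millennium
Prize Problems, Clay Math. Inst., 2006.

\bibitem[CMS]{CMS} E.~Carneiro, M.~B. Milinovich and K.~Soundararajan,
\emph{Fourier optimization and prime gaps}, Comment. Math. Helv. 94 (2019),
533--568.

\bibitem[CH]{CH} A.~Chirre and H.~A. Helfgott, \emph{Optimal bounds for sums of
non-negative arithmetic functions}, arXiv:2512.15709.

\bibitem[CG]{CG} B.~J. Cole and T.~W. Gamelin, \emph{Representing measures and
Hardy spaces for the infinite polydisk algebra}, Proc. London Math. Soc. 53
(1986), 112--142.

\bibitem[Cr]{Cr} H.~Cram\'er, \emph{Some theorems concerning prime numbers},
Ark. Mat. Astr. Fys. 15 (1920).

\bibitem[IK]{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory},
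Amer. Math. Soc., 2004.

\bibitem[LLS]{LLS} Y.~Lamzouri, X.~Li and K.~Soundararajan, \emph{Conditional
bounds for the least quadratic non-residue and related problems}, Math. Comp.
84 (2015), 2391--2412.

\bibitem[La]{La} E.~Landau, \emph{\"Uber die Nullstellen der Zetafunktion},
Math. Ann. 71 (1912), 548--564.

\bibitem[LR]{LR} M.~Lewko and M.~Radziwi\l\l, \emph{Refinements of G\'al's
theorem and applications}, Adv. Math. 305 (2017), 280--297.

\bibitem[Li]{Li} R.~Li, \emph{On the largest prime factor of integers in short
intervals III}, arXiv:2601.00910.

\bibitem[MR]{MR} K.~Matom\"aki and M.~Radziwi\l\l, \emph{Multiplicative
functions in short intervals}, Ann. of Math. 183 (2016), 1015--1056.

\bibitem[Me]{Me} J.~Merikoski, \emph{Large prime factors on short intervals},
arXiv:1805.05123.

\bibitem[MV]{MV} H.~L. Montgomery and R.~C. Vaughan, \emph{Multiplicative
Number Theory I. Classical Theory}, Cambridge Univ. Press, 2007.

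\bibitem[Se]{Se} A.~Selberg, \emph{On the normal density of primes in small
intervals, and the difference between consecutive primes}, Arch. Math.
Naturvid. 47 (1943), 87--105.

\bibitem[So]{So} K.~Soundararajan, \emph{Smooth numbers in short intervals},
arXiv:1009.1591.

\end{thebibliography}
\end{document}
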